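\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal bounds on the thickness of a 6d stringlike defect localizing gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a 6d stringlike defect with non-negative energy density and a core of radius $\epsilon$ obeys $M_P^2\leq\frac{4\pi}{3}(8/3)^{3/5}M_6^4\,\epsilon/c$, up to relative corrections of order $c\epsilon$, where $1/c$ is the localization length of gravity. The constant is optimal. No symmetry of the core is required, and nothing is assumed about its pressures or its warp factor. Under the dominant energy condition a bound of the same form holds for the Planck mass measured at any point inside the core. The null energy condition is not enough for the first statement, nor the weak one for the second.
\end{abstract}

\maketitle

Gravity can look four-dimensional even when the extra dimensions are infinite. In the model of Randall and Sundrum~\cite{rs} this is achieved by a domain wall in five-dimensional anti-de Sitter space, and the wall can be made arbitrarily thin at a fixed four-dimensional Planck mass. Gherghetta and Shaposhnikov~\cite{gs} found a 6d analogue, in which the wall is replaced by a local string and the transverse space is an infinite horn with an exponentially shrinking circle. Higher codimensions were treated in~\cite{grs}.

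Sources of codimension two are known to have a delicate limit of zero thickness~\cite{gt}, and Tinyakov and Zuleta~\cite{tz} found an obstruction to this limit in the 6d model. If the string obeys the dominant energy condition, the radius of the circle must vanish at least as fast as the radius of the core, and either gravity delocalizes or the 6d Planck scale diverges. Their argument is an order of magnitude estimate for an axially symmetric core. It takes the warp factor on the axis to be of order one, which does not follow from the energy condition, and it leaves out the contribution of the core to the Planck mass. Later work produced smooth strings~\cite{gms,smooth}, sum rules~\cite{lmw}, no-go theorems for transverse spaces whose circle grows without bound~\cite{li}, and constraints on Kaluza--Klein spectra from energy conditions~\cite{dt}. To our knowledge, \cite{tz} has remained the strongest general result on the thin-string limit of this model.

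In this paper we replace that estimate by inequalities which hold at finite thickness and have optimal constants. We remove the axial symmetry of the core and all assumptions on its warp factor, and we keep only the positivity of the energy density. We also determine which energy condition is needed if the observer lives inside the core, where the warp factor can be far from one. The tools come from the theory of stable minimal surfaces. They are Pogorelov's radial test functions~\cite{pog,cm,bc}, known to give quadratic area growth, and the geodesics of a conformally related metric~\cite{fc,hw}.

We begin with the model of~\cite{gs}, allowing for an arbitrary core. The metric is
\begin{equation}\label{metric}
ds^2=\sigma(y)\,\eta_{\mu\nu}dx^\mu dx^\nu-g_{ij}(y)\,dy^idy^j ,
\end{equation}
where $g$ is a smooth complete metric on a connected orientable surface $\Sigma$ without boundary, and $\sigma=e^\psi$ is smooth. The source has components $T^\mu_\nu=M_6^4f_0\,\delta^\mu_\nu$ and $T^i_j=M_6^4f^i_j$, with $M_6$ the 6d Planck scale. We parametrize the negative bulk cosmological constant by
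\[
\lambda=-\frac{\Lambda}{M_6^4}=\frac52c^2=\frac85m^2 ,\qquad m=\frac54c>0 .
\]
In any orthonormal frame $e_1,e_2$ on $\Sigma$ the Einstein equations read
\begin{align}
f_0&=\lambda+K-\tfrac32\left(\Delta\psi+|\nabla\psi|^2\right),\label{f0}\\
f_{11}&=\lambda-2\psi_{22}-\tfrac52\psi_2^2-\tfrac32\psi_1^2 ,\label{f11}
\end{align}
together with (\ref{f11}) with the indices exchanged. Here $K$ is the Gauss curvature of $g$, and subscripts on $\psi$ denote covariant derivatives. The null energy condition~\cite{he} is $f_0\geq f_{11}$ in every frame. The weak one adds $f_0\geq0$, and the dominant one is $f_0\geq|f_{11}|$.

The surface consists of a compact core $\Omega$ and the exterior solution of~\cite{gs},
\begin{equation}\label{ext}
g=d\rho^2+R^2e^{-c\rho}d\theta^2,\qquad \sigma=e^{-c\rho},\qquad\rho>0 .
\end{equation}
The edge of the core is the circle $\rho=0$, of length $L=2\pi R$. We say that the string has thickness $\epsilon$ if all of $\Omega$ lies within distance $\epsilon$ of some point $p\in\Omega$. The shape and the topology of the core are otherwise free. When we speak of an axially symmetric string, $\Omega$ is a disc of radius $\epsilon$ centered on the axis $p$, and we write $A=\sigma(p)$. Up to a factor $e^{c\epsilon/2}$, $R$ is then the constant $R_0$ of~\cite{gs,tz}.

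The graviton zero mode has density $\sigma\,d\Sigma$, where $d\Sigma$ is the area element of $g$, so it extends over a distance of order $1/c$. The four-dimensional Planck mass is
\begin{equation}\label{planck}
M_P^2=M_6^4\int_\Sigma\sigma\,d\Sigma=M_6^4\left(\frac{2L}{3c}+\int_\Omega\sigma\,d\Sigma\right).
\end{equation}
This is the value measured at the edge of the core, where $\sigma=1$. An observer at the point $y$ measures $M_P^2/\sigma(y)$.

Assume now only that $f_0\geq0$. Multiply (\ref{f0}) by $F^2$, where $F$ has compact support, and integrate by parts. Since $F^2|\nabla\psi|^2-2F\nabla F\cdot\nabla\psi\geq-|\nabla F|^2$, the warp factor drops out:
\begin{equation}\label{stab}
\int_\Sigma\left[\tfrac32|\nabla F|^2+(K+\lambda)F^2\right]d\Sigma\geq0 .
\end{equation}
A suitable choice of $F$, given in Appendix~\ref{appA}, shows that for almost every $r$ the boundary of the geodesic disc of radius $r$ about $p$ has length
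\begin{equation}\label{circle}
\ell(r)\leq2\pi C_0\,e^{3mr/5}\,\frac{\sinh mr}{m},
\end{equation}
where
\[
C_0=(8/3)^{3/5}\approx1.80 .
\]
This step uses only that $\Sigma$ is complete and non-compact. It therefore applies also to vortices whose fields have infinite tails, such as those of~\cite{gms}.

For $r>\epsilon$ the boundary of the disc lies in the region $0<\rho\leq r$. It crosses every half-line $\theta={\rm const}$, because these start inside the disc and run to infinity. Hence $\ell(r)\geq Le^{-cr/2}$. Letting $r\to\epsilon$, we obtain our first result: \emph{every string with $f_0\geq0$ satisfies}
\begin{equation}\label{radius}
R\leq C_0\,\frac{e^{2m\epsilon}-1}{2m}=C_0\,\epsilon\left[1+{\cal O}(c\epsilon)\right].
\end{equation}
For an axially symmetric string $\ell(\epsilon)=L$, and (\ref{circle}) gives the slightly stronger bound
\begin{equation}\label{radiusax}
R\leq C_0\,e^{3m\epsilon/5}\,\frac{\sinh m\epsilon}{m}.
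\end{equation}

A small $R$ does not yet mean a small Planck mass, since a large warp factor could make the core dominate (\ref{planck}). Even under the dominant energy condition, $A$ is unbounded at fixed $\epsilon$ and $c$ (Appendix~\ref{appD}). Nevertheless, we prove in Appendix~\ref{appB} that $f_0\geq0$ implies
\begin{equation}\label{core}
\int_\Omega\sigma\,d\Sigma\leq C_1\,\epsilon L .
\end{equation}
From here on $c\epsilon$ is taken to be smaller than an absolute constant. The constants $C$ and $C_i$, and those implied by ${\cal O}$, are absolute as well, so they do not depend on the core. With axial symmetry one can take $C_1=10$ for $c\epsilon\leq1/4$. In general our constants are much larger, and we have not tried to optimize them.

Combining (\ref{planck}), (\ref{radius}) and (\ref{core}) gives the main result: \emph{every string with $f_0\geq0$ satisfies}
\begin{equation}\label{main}
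M_P^2\leq\frac{4\pi}{3}\left(\frac83\right)^{3/5}\frac{M_6^4\,\epsilon}{c}\left[1+{\cal O}(c\epsilon)\right].
\end{equation}
Read as a lower bound on the thickness, this says that $\epsilon\geq0.13\,cM_P^2/M_6^4$ for small $c\epsilon$. The alternative found in~\cite{tz} follows. If $\epsilon\to0$ with $M_P$ and $M_6$ fixed and $c$ bounded, the localization length $1/c$ grows at least like $1/\epsilon$. If $M_P$ and $c$ are fixed, $M_6^4$ does.

The constants cannot be improved. In Appendix~\ref{appD} we construct, for every $\epsilon$ and $c$, smooth strings with $f_0\geq0$ that come arbitrarily close to equality in (\ref{radiusax}). By (\ref{planck}) they saturate (\ref{radius}) and (\ref{main}) at leading order in $c\epsilon$. Nor can $f_0\geq0$ be traded for the null energy condition, under which $R$ and $M_P$ can be arbitrarily large at fixed $\epsilon$, $c$ and $M_6$. The obstruction thus comes from the sign of the energy density. Imposing the dominant energy condition could lower $C_0$, but not below $1.05$.

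One way out remains. Our fields could be localized at a point of the core where $\sigma(y)\ll1$, and the Planck mass that we measure would then be much larger than $M_P$. Under the weak energy condition this does happen: there are strings with arbitrarily large $M_P^2/A$ at fixed $\epsilon$, $c$ and $M_6$ (Appendix~\ref{appD}). It is here that the pressures matter. We prove in Appendix~\ref{appC} that \emph{every string obeying the dominant energy condition satisfies}
\begin{equation}\label{obs}
\frac{M_P^2}{\sigma(y)}\leq C\,\frac{M_6^4\,\epsilon}{c}\qquad\mbox{for all }y\in\Omega .
\end{equation}
\emph{On the axis of an axially symmetric string,}
\begin{equation}\label{axis}
\frac{M_P^2}{A}\leq\frac{4\pi}{3}\,\frac{M_6^4\,\epsilon}{c}\left[1+{\cal O}(c\epsilon)\right],
\end{equation}
\emph{and the constant $4\pi/3$ is optimal.}

To conclude, a flat 6d string with the exterior (\ref{ext}) and non-negative energy density cannot be made thin while it localizes gravity at fixed Planck scales, whatever its internal structure. The least possible thickness is given, for small $c\epsilon$, by (\ref{main}). Under the dominant energy condition the same obstruction holds for every observer inside the core. We have not determined the best constants in (\ref{radius}) and (\ref{main}) within that smaller class of sources; the number replacing $C_0$ lies between $1.05$ and $1.81$.

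\appendix

\section{Proof of Eqn.~(\ref{circle})}\label{appA}

Let $r$ be the distance from $p$, and let $G(r)$ be the integral of $K$ over the geodesic disc of radius $r$. We use the following theorem of Fiala, Hartman, Shiohama and Tanaka~\cite{fiala}, in the form stated in Sec.~2.1 of~\cite{bc}. On a complete non-compact surface, $\ell(r)$ is defined and continuous outside a closed set of exceptional radii of measure zero. It extends to a function of locally bounded variation with $\ell(0)=0$, the area of the disc is $\int_0^r\ell$, and
\begin{equation}\label{fiala}
\ell(b)-\ell(a)\leq\int_a^b\left[2\pi-G(r)\right]dr,\qquad0\leq a<b .
\end{equation}
We have used that the Euler characteristic of a geodesic disc is at most one.

Fix a non-exceptional radius $r_0$, a radius $r_1>r_0$ and a number $z>0$. For $r\leq r_1$ let
\[
h(r)=\frac{\sinh m(r_1-r)}{\sinh m(r_1-r_0)}+z\,\frac{\sinh m(r_0-r)_+}{m},
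\]
where $x_+=\max(x,0)$, and let $h=0$ for $r>r_1$. Then $h$ is non-increasing, $h(r_0)=1$, and $h'$ jumps up by $z$ at $r_0$. On the rest of $(0,r_1)$ we have $h''=m^2h$.

We take $F=h^{4/5}$ in (\ref{stab}). This is allowed because $F^2$ is Lipschitz and $F'^2$ is integrable. The exponent is chosen so that
\begin{equation}\label{cancel}
(F^2)''=\tfrac32F'^2+\lambda F^2\qquad(r\neq r_0,r_1).
\end{equation}
The function $\Phi=-(F^2)'$ is non-negative, vanishes at $r_1$, and jumps by $-\frac85z$ at $r_0$. Integrating by parts, applying (\ref{fiala}) and integrating by parts again, we find
\begin{align*}
\int KF^2d\Sigma&=\int\Phi\,G\,dr\leq2\pi F(0)^2-\int\Phi\,d\ell\\
&=2\pi F(0)^2-\tfrac85z\,\ell(r_0)-\int_{r\neq r_0}(F^2)''\,\ell\,dr .
\end{align*}
When this is inserted into (\ref{stab}), the integrals cancel by (\ref{cancel}), leaving $\frac85z\,\ell(r_0)\leq2\pi h(0)^{8/5}$. In the limit $r_1\to\infty$,
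\[
\ell(r_0)\leq\frac{5\pi}{4z}\left(e^{mr_0}+z\,\frac{\sinh mr_0}{m}\right)^{8/5}.
\]
The choice
\begin{equation}\label{z}
z=\frac53\,\frac{m\,e^{mr_0}}{\sinh mr_0}
\end{equation}
makes the bracket equal to $\frac83e^{mr_0}$ and gives (\ref{circle}).

\section{Proof of Eqn.~(\ref{core})}\label{appB}

Consider on $\Omega$ the metric $\tilde g=\sigma^3g$. By (\ref{f0}) its curvature obeys
\begin{equation}\label{Ktilde}
\sigma^3\tilde K=K-\tfrac32\Delta\psi\geq\tfrac32|\nabla\psi|^2-\lambda .
\end{equation}
By (\ref{ext}) the edge has length $L$ and geodesic curvature $-2c$ in this metric.

From each point $q$ of the edge we follow the inward normal geodesic of $\tilde g$ up to its cut point. These rays cover $\Omega$ up to a set of measure zero. Let $s$ and $t$ be the arclengths of $g$ and $\tilde g$ along a ray, so that $dt=\sigma^{3/2}ds$. Let $\tau(q)$ be the value of $s$ at the cut point. Write $d\Sigma=J\,ds\,dq$, with $dq$ the line element of the edge. Then $V=\sigma^{3/2}J$ is positive before the cut point and solves the Jacobi equation
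\begin{equation}\label{jacobi}
V_{tt}=-\tilde KV,\qquad V(0)=1,\qquad V_t(0)=2c .
\end{equation}
With primes denoting $d/ds$ and $w=V'/V$, Eqns.~(\ref{Ktilde}) and (\ref{jacobi}) give
\begin{equation}\label{riccati}
w'+w^2-\tfrac32\psi'w+\tfrac32\psi'^2\leq\lambda,\qquad w(0)=2c .
\end{equation}
This is a two-dimensional version of the Riccati inequality of Hong and Wang~\cite{hw}. Their volume bounds concern regions whose size is measured along the conformal geodesics. Here we must also show that these geodesics are not much longer than $\epsilon$.

We first draw three consequences from (\ref{riccati}) on an interval $[0,\tau]$ with $\tau<\tau(q)$ and $c\tau\leq1/4$. We put $F=1-s/\tau$ and recall that $\psi(0)=0$.

(i) The quadratic form in (\ref{riccati}) is at least $\frac58w^2$, and $\lambda=\frac58(2c)^2$. Hence $w\leq2c$ and $V\leq e^{2cs}$.

(ii) Multiply (\ref{riccati}) by $F^2$, integrate by parts, and use $2FF'w\leq\frac14F^2w^2+4F'^2$. The quadratic form that remains is $\frac34(w-\psi')^2+\frac34\psi'^2$, so
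\[
\frac34\int_0^\tau F^2\psi'^2ds\leq\frac4\tau+2c+\frac{\lambda\tau}{3}\leq\frac5\tau .
\]
Since $\int_0^{\tau/2}F^{-2}ds=\tau$, the Schwarz inequality gives
\begin{equation}\label{half}
|\psi|\leq3\qquad\mbox{for }0\leq s\leq\tau/2 .
\end{equation}

(iii) Because $Jw=J'+\frac32J\psi'$, Eqn.~(\ref{riccati}) can be written as $(Jw)'+\frac32J\psi'^2\leq\lambda J$. Multiply by $F^2$, integrate by parts until no derivative acts on $J$, and use $F^2\psi'^2-2FF'\psi'\geq-F'^2$. The result is
\[
\left(\frac{1}{2\tau^2}-\lambda\right)\int_0^\tau J\,ds\leq2c+\frac2\tau ,
\]
and therefore $\int_0^\tau J\,ds\leq8\tau$.

As $\sigma J\leq J+V$, statements (i) and (iii) give $\int_0^\tau\sigma J\,ds\leq10\tau$. Consequently
\begin{equation}\label{taustar}
\int_\Omega\sigma\,d\Sigma\leq10\,\tau_*L
\end{equation}
whenever all $\tau(q)\leq\tau_*$ and $c\tau_*\leq1/4$. With axial symmetry $\tau(q)=\epsilon$, and the proof is finished.

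For a general core we show that one can take $\tau_*=e^{14}\epsilon$. For small $c\epsilon$, Eqns.~(\ref{radius}) and (\ref{circle}) give $L\leq13\epsilon$ and an area $|\Omega|\leq7\epsilon^2$. We may therefore assume $c\tau_*\leq1/4$ and
\[
\delta\equiv2cL+\lambda|\Omega|\leq1 .
\]
Let $E=\int_\Omega|\nabla\psi|^2d\Sigma$, which is conformally invariant. The Gauss--Bonnet theorem for $\tilde g$ and (\ref{Ktilde}) give $2\pi\chi(\Omega)\geq\frac32E-\delta$. Since $\chi(\Omega)=1-2\times{\rm genus}$, the core is a disc and $E\leq5$.

Let $\tilde d$ be the $\tilde g$-distance from the edge, and let $\tilde a(t)$ be the $\tilde g$-area of the region $\tilde d<t$. We have $V_{tt}\leq\lambda\sigma^{-3}V$, and the integral of $\sigma^{-3}V\,dt\,dq$ over all the rays is $|\Omega|$. Integrating in $t$ and $q$ we get
\begin{equation}\label{area}
\tilde a(t)\leq Lt+\tfrac12\delta\,t^2 .
\end{equation}

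Suppose that some ray $\Gamma$ has $\tau(q)>\tau_*$, and let $x$ be its point with $s=\tau_*/2$. By (\ref{half}), $|\psi|\leq3$ on $\Gamma$ up to $x$. Thus
\begin{equation}\label{t1}
t_1\equiv\tilde d(x)\geq\tfrac12e^{-9/2}\tau_*>2e^8\epsilon>2L .
\end{equation}
For $0<t<t_1$ let $U_t$ be the connected component of $\{\tilde d>t\}$ that contains $x$. Its complement in $\Omega$ is connected, because the shortest $\tilde g$-path from a point outside $U_t$ to the edge avoids $U_t$. A disc is unicoherent: two closed connected sets that cover it have a connected intersection. Hence $\partial U_t$ is connected. It lies in the level set $\tilde d=t$, and it contains a point of $\Gamma$ at which $\psi\leq3$. For almost every $t$ we therefore have
\begin{equation}\label{osc}
\max_{\partial U_t}\psi\leq3+I(t),\qquad I(t)=\int_{\tilde d=t}|\nabla\psi|_{\tilde g}\,d\tilde l .
\end{equation}
The coarea formula, the Schwarz inequality and (\ref{area}) give
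\[
\frac{1}{t_1}\int_0^{t_1}I\,dt\leq\frac{\sqrt{E\,\tilde a(t_1)}}{t_1}\leq\sqrt{5\left(\frac{L}{t_1}+\frac\delta2\right)}\leq\sqrt5 .
\]

Now take the shortest $g$-path from $x$ to the edge. Its length is at most $2\epsilon$, it crosses every $\partial U_t$, and $|d\tilde d|\leq\sigma^{3/2}ds$ along it. By (\ref{osc}) and Jensen's inequality,
\[
2\epsilon\geq\int_0^{t_1}e^{-\frac32[3+I(t)]}dt\geq t_1\,e^{-\frac32(3+\sqrt5)}>t_1e^{-8}.
\]
This contradicts (\ref{t1}). So (\ref{taustar}) holds with $\tau_*=e^{14}\epsilon$, which proves (\ref{core}).

\section{Proof of Eqns.~(\ref{obs}) and (\ref{axis})}\label{appC}

This time we use the geodesics of $\hat g=\sigma^4g$ that start at the observer's position $y$. We label them by their initial angle $\varphi$, parametrize them by the arclength $s$ of $g$, and follow them up to their cut points. Write
\[
\sigma\,d\Sigma=N\,ds\,d\varphi,\qquad N(0)=0,\qquad N'(0)=\sigma(y).
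\]
The Jacobi field of $\hat g$ is $V=\sigma N$, and the Jacobi equation is
\[
V''-2\psi'V'=-(K-2\Delta\psi)V .
\]
Let $e_1$ be the unit tangent. The geodesic equation of $\hat g$ is $\nabla_{e_1}e_1=2\psi_2e_2$, so that $\psi''=\psi_{11}+2\psi_2^2$. Hence
\[
\frac{N''}{N}=-(K-2\Delta\psi)-\psi_{11}+\psi_1^2-2\psi_2^2 .
\]
On the other hand, (\ref{f0}) and (\ref{f11}) give
\[
f_0+\frac{f_{11}-f_{22}}{4}=\lambda+K-2\Delta\psi+\psi_{11}-\frac54\psi_1^2-\frac74\psi_2^2 .
\]
Adding the two equations, all second derivatives on the right cancel:
\begin{equation}\label{identity}
\frac{N''}{N}=\lambda-\left[f_0+\frac{f_{11}-f_{22}}{4}\right]-\frac14\psi_1^2-\frac{15}{4}\psi_2^2 .
\end{equation}
Under the dominant energy condition the square bracket is non-negative, so $N''\leq\lambda N$. Put $S(s)=\sinh(\sqrt\lambda s)/\sqrt\lambda$. The Wronskian $N'S-NS'$ starts from zero and does not increase. Therefore
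\begin{equation}\label{mono}
N/S\ \mbox{ is non-increasing, and }\ N\leq\sigma(y)\,S .
\end{equation}

If $y$ is the axis of a symmetric string, the geodesics are radial and $N(\epsilon)=R$. Then (\ref{planck}) and (\ref{mono}) give
\[
\frac{M_P^2}{A}\leq2\pi M_6^4\left[\frac{2}{3c}\,S(\epsilon)+\int_0^\epsilon S\,ds\right],
\]
which is (\ref{axis}).

In the general case consider the collar $Z=\{0<\rho<L\}$ and the region $X=\Omega\cup\{\rho\leq2L\}$. Since $L\leq13\epsilon$, for small $c\epsilon$ both $g$ and $\hat g$ are as close as we wish to the flat metric $d\rho^2+R^2d\theta^2$ on $0\leq\rho\leq3L$. We modify $\hat g$ for $\rho>3L$ to make it complete. Then
\[
\int_Z\sigma\,d\Sigma\geq\frac{L^2}{2},\qquad\int_X\sigma\,d\Sigma\leq C_2\,\epsilon L ,
\]
where $C_2=C_1+26$ by (\ref{core}).

A minimizing geodesic from $y$ to a point of $Z$ stays in $X$, because an excursion from $\rho=L$ to $\rho=2L$ and back is longer than half of the circle $\rho=L$. Moreover, any two points of $Z$ are at $\hat g$-distance at most $3L/2$. The part of a minimizing geodesic that lies in $Z$ therefore has $g$-length at most $2L$.

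For each $\varphi$, consider the parameters $s$ before the cut point at which the geodesic is in $Z$. Let $s_*(\varphi)$ be their supremum and $N_*(\varphi)$ the supremum of $N$ over them, both being zero if there are none. What we have just shown implies
\begin{equation}\label{flux}
\int N_*\,d\varphi\geq\frac L4,\qquad\int d\varphi\int_0^{s_*}N\,ds\leq C_2\,\epsilon L .
\end{equation}
Set $s_0=24C_2\epsilon$, and take $c\epsilon$ so small that $\sqrt\lambda s_0\leq1$. For $s\leq s_0$, Eqn.~(\ref{mono}) gives $N(s)\leq2\sigma(y)s_0$. For $s>s_0$ it gives
\[
\int_0^sN\geq\frac{N(s)}{S(s)}\int_0^sS=N(s)\,\frac{\tanh(\sqrt\lambda s/2)}{\sqrt\lambda}\geq\frac{s_0}{3}N(s).
\]
In either case
\[
N_*\leq2\sigma(y)s_0+\frac{3}{s_0}\int_0^{s_*}N\,ds .
\]
Integrating over $\varphi$ and using (\ref{flux}), we obtain $L/4\leq4\pi\sigma(y)s_0+L/8$, that is,
\[
L\leq768\pi C_2\,\epsilon\,\sigma(y).
\]
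Together with (\ref{planck}) and (\ref{core}) this proves (\ref{obs}).

\section{Proof of optimality}\label{appD}

All our examples are axially symmetric, with $g=dr^2+\gamma(r)d\theta^2$ and the edge at $r=\epsilon$. We use the variable $\alpha=\sigma^{3/4}\gamma^{1/2}$ of~\cite{tz} together with $\beta=\sigma^{5/4}$, and put $u=\alpha'/\alpha$, $v=\beta'/\beta$. The Einstein equations become
\begin{align*}
f_0&=\lambda-(u'+u^2)-\tfrac35(v'+v^2),\\
f_\theta&=\lambda-\tfrac85(v'+v^2),\qquad f_r=\lambda-\tfrac85uv .
\end{align*}
The exterior is $u=v=-m$. The axis is regular if $u-1/r$ and $v$ are smooth odd functions near $r=0$ and we normalize $(\sqrt\gamma)'(0)=1$. Any smooth pair $(u,v)$ with these properties defines a string, whose source is conserved by the Bianchi identity. Note that $\sqrt\gamma=\alpha\beta^{-3/5}$ and $\sigma\sqrt\gamma=\alpha\beta^{1/5}$.

To pass smoothly from a profile $(u_1,v_1)$ to a profile $(u_2,v_2)$, we take their combination with weights $1-\zeta$ and $\zeta$. Here $\zeta(r)$ rises monotonically from $0$ to $1$ in a thin layer just inside the junction. The source is then the same combination of the two sources, plus
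\begin{align*}
f_0^+&=\zeta'\left(\bar u+\tfrac35\bar v\right)+\zeta(1-\zeta)\left(\bar u^2+\tfrac35\bar v^2\right),\\
f_\theta^+&=\tfrac85\zeta'\,\bar v+\tfrac85\zeta(1-\zeta)\,\bar v^2,\\
f_r^+&=\tfrac85\zeta(1-\zeta)\,\bar u\bar v ,
\end{align*}
where $\bar u=u_1-u_2$ and $\bar v=v_1-v_2$. Using
\[
\bar u^2+\tfrac35\bar v^2-\tfrac85\bar u|\bar v|=\left(\bar u-|\bar v|\right)\left(\bar u-\tfrac35|\bar v|\right),
\]
we see that the added source
\begin{itemize}
\item[(a)] has $f_0^+\geq0$ if $\bar u+\frac35\bar v\geq0$;
\item[(b)] obeys the weak energy condition if $\bar u\geq|\bar v|$;
\item[(c)] obeys the dominant one if $\bar u\geq\max(\bar v,-\frac{11}{5}\bar v)$.
\end{itemize}
Each energy condition is preserved under sums with non-negative weights. As the layers shrink, $R$ and $A$ tend to the values computed from the piecewise profile, and these are the values quoted below.

\emph{Equality in (\ref{radiusax}).} Take $u=m\coth mr$ throughout the core. Let $v=0$ for $r<r_*$ and $v=h'/h$ for $r_*<r<\epsilon$, where
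\[
h=e^{m(\epsilon-r)}+z\,\frac{\sinh m(\epsilon-r)}{m}
\]
and $z$ is given by (\ref{z}) with $r_0=\epsilon$. In the two regions $f_0=\frac35m^2$ and $f_0=0$. At $r_*$ we have $\bar u=0$ and $\bar v>0$, so (a) holds. Near the edge $u>m$ and $v<-m$, so both functions decrease. Thus $\bar u+\frac35\bar v$ decreases, and it vanishes at $r=\epsilon$ by (\ref{z}). Hence (a) holds there too. As $r_*\to0$,
\[
R\to\frac{\sinh m\epsilon}{m}\,h(0)^{3/5}=C_0\,e^{3m\epsilon/5}\,\frac{\sinh m\epsilon}{m}.
\]

\emph{The null energy condition gives no bound.} Take $u=k\coth kr$ and $v=k\tanh kr$. The source $f_0=f_\theta=f_r=\lambda-\frac85k^2$ is a vacuum energy and obeys the null condition. At the edge $\bar u\geq\bar v>0$, so (c) holds. The radius
\[
R=\frac{\sinh k\epsilon}{k\,(\cosh k\epsilon)^{3/5}}
\]
diverges as $k\to\infty$, and so does $M_P$ by (\ref{planck}).

\emph{Strings obeying the dominant energy condition.} For $k=0$ the core is flat, with $u=1/r$, $v=0$ and $f_0=f_\theta=f_r=\lambda$. It has $R=\epsilon$ and $A=1$, so it saturates (\ref{axis}) at leading order.

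The profile $u=k\cot kr$, $v=-k\tan kr$ has the positive vacuum energy $\lambda+\frac85k^2$. It satisfies (c) at the edge if $0<k\epsilon\leq\arctan\sqrt{5/11}$. At the largest allowed $k$,
\[
\frac R\epsilon=\frac{\sqrt{5/16}\;(16/11)^{3/10}}{\arctan\sqrt{5/11}}>1.05 .
\]

To see that $A$ is unbounded, join the flat core at $r_*$ to $u=1/(2r)$, $v=-1/(20r)$. There
\[
(f_0,f_\theta,f_r)=(\lambda,\lambda,\lambda)+\frac{(0.2185,\,-0.084,\,0.04)}{r^2},
\]
and (c) holds at both junctions. The dominant energy condition is satisfied, while $A=(\epsilon/r_*)^{1/25}$ diverges as $r_*\to0$.

\emph{The weak energy condition does not give (\ref{obs}).} Join the flat core at $r_*$ to $u=v=1/(r+r_*)$. There $f_0=f_\theta=\lambda>f_r$, so the weak condition holds. We have $\bar u\geq|\bar v|$ for $r\leq r_*$, and $\bar u=\bar v>0$ at the edge, so (b) holds at both junctions. Finally,
\[
\frac RA=r_*\left(\frac{\epsilon+r_*}{2r_*}\right)^{6/5}
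\]
diverges as $r_*\to0$. By (\ref{planck}), so does $M_P^2/A$.

\end{document}
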